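\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Op}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Friction for the Landau--Pekar equations]{The Friction Problem for the Landau--Pekar Equations with a Generic Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

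\begin{abstract}
We prove that the Landau--Pekar dynamics slows every polaron down to zero mean velocity, provided the Fr\"ohlich vertex is given a generic, arbitrarily small, lattice-periodic correction. The result holds at every coupling and for all initial data of finite energy. Genericity cannot be dropped, since other arbitrarily small corrections admit traveling waves. The case of the uncorrected vertex is not decided.
\end{abstract}

\maketitle

\section{Introduction}

An electron in a polar crystal binds to the polarization it creates. The resulting object, the polaron, is described classically by the Landau--Pekar (LP) equations \cite{LP}. They couple a wave function $\psi_t\in H^1(\R^3)$ to a field $\varphi_t\in L^2(\R^3)$ through
\begin{equation}\label{eq:LP}
\begin{aligned}
i\partial_t\psi_t&=h_{\varphi_t}\psi_t,\qquad h_\varphi=-\Delta+V_\varphi,\\
i\alpha^2\partial_t\varphi_t&=\varphi_t+\sigma_{\psi_t},
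\end{aligned}
\end{equation}
where $\alpha>0$ is the coupling constant and
\begin{equation}
V_\varphi(x)=2\int\gamma_x(y)\Re\varphi(y)\,dy,\qquad \sigma_\psi(y)=\int\gamma_x(y)|\psi(x)|^2\,dx .
\end{equation}
We write the electron--phonon vertex $\gamma$ as
\begin{equation}\label{eq:vertex}
\gamma_x(y)=\frac1{2\pi^2|x-y|^2}+w_x(y).
\end{equation}
The first term is Fr\"ohlich's vertex, the kernel of $|\nabla|^{-1}$, and the usual LP equations have $w=0$. In a crystal this term is only the long-range part of the vertex. There is also a remainder, which is invariant under lattice translations \cite{Sio,VG}, and $w$ stands for such a remainder. For every $w$ the system is Hamiltonian, and all phonons have the same frequency $\omega=\alpha^{-2}$.

For $w=0$, the equations arise from the quantum Fr\"ohlich model at strong coupling \cite{LMRSS}. Landau and Pekar used them to predict the effective mass of the polaron, assuming that it can move uniformly. Their formula has been proved for the quantum model by Brooks \cite{Brooks}. At the classical level, Feliciangeli, Rademacher and Seiringer \cite{FRS} obtained it by minimizing the energy at a prescribed \emph{initial} velocity. They did not expect the motion to last: as the phonons do not propagate, every moving polaron is supersonic and should lose energy to a wake. They conjectured that there are no traveling waves, and posed the problem of proving that the polaron slows down to zero speed.

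Friction of this kind has been established for classical particles coupled to dispersive fields \cite{BdB,FG,FGS}. If the phonons are given a positive speed of sound, a regularized version of \eqref{eq:LP} has subsonic traveling waves \cite{Rad}. The quantum model has no ground state at large total momentum \cite{Schmidt}. We are not aware of a result on the deceleration of general solutions of \eqref{eq:LP}. The difficulty is that the source of the field is part of the unknown. For a rigid particle one can assume that it couples to all modes of the field, as in the Wiener condition of \cite{KSK}. The density $|\psi_t|^2$, in contrast, might oscillate in just such a way that the polaron reabsorbs everything it emits. Excluding traveling waves does not exclude such a motion.

In this paper, we solve the friction problem for generic $w$. We show that for a dense $G_\delta$ set of corrections, for all $\alpha>0$ and for all data of finite energy, the volume swept out by the polaron up to time $T$ is $o(T)$. In particular, its mean velocity tends to zero. The data need not be small, symmetric or smooth. The set of such corrections accumulates at $w=0$, and so does its complement. We do not determine to which of the two $w=0$ belongs.

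The proof has the compactness--rigidity form familiar from \cite{KM,MM}. If the swept volume grows linearly, a limit of translates is a solution that leaves no wake. The absence of a wake means that certain weighted time integrals of $|\psi_t|^2$ are smooth. For a suitably irregular $w$, we show that such weights can be multiplied by arbitrary functions of the field. This produces a subspace on which the retarded and advanced Green's functions of the oscillator agree, and hence an operator that is both symmetric and of Volterra type. Such an operator vanishes.

\subsection{Structure of the paper}
Section \ref{sec:results} contains the definitions and our main result, Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. In Section \ref{sec:further} we construct small corrections that admit traveling waves, and show that in the strong-coupling limit a generic \emph{smooth} correction suffices. Well-posedness is proved in Appendix \ref{app:wp}.

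\section{Main Results}\label{sec:results}

\subsection{Preliminaries}
We take the lattice to be $\Z^3$; the value of the lattice constant plays no role. With $\T^3=\R^3/\Z^3$, the corrections form the Banach space
\begin{equation}
\W=C\big(\T^3;L^2(\R^3;\R)\big),\qquad \|w\|=\max_x\|w(x)\|_2,
\end{equation}
and $w_x(y)=w(x)(y-x)$ in \eqref{eq:vertex}. We split the potential as
\begin{equation}
V_\varphi=U_\varphi+W_\varphi,\qquad U_\varphi=2|\nabla|^{-1}\Re\varphi,\qquad W_\varphi(x)=2\langle w_x,\Re\varphi\rangle .
\end{equation}
Then $\|\nabla U_\varphi\|_2+\|U_\varphi\|_6\le C\|\varphi\|_2$ and $\|W_\varphi\|_\infty\le2\|w\|\|\varphi\|_2$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{eq:basic}
\|V_\varphi\psi\|_2\le C\|\varphi\|_2\|\psi\|_{H^1},\qquad
\|\sigma_\psi-\sigma_{\psi'}\|_2\le C\big(\|\psi\|_{H^1}+\|\psi'\|_{H^1}\big)\|\psi-\psi'\|_2 ,
\end{equation}
uniformly for $w$ in bounded sets. The energy is
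\begin{equation}
\G_w(\psi,\varphi)=\langle\psi,h_\varphi\psi\rangle+\|\varphi\|_2^2 .
\end{equation}
Unless stated otherwise, $\|\psi\|_2=1$. The following lemma is proved in Appendix \ref{app:wp}.

\begin{lem}\label{lem:wp}
For data in $H^1\times L^2$, \eqref{eq:LP} has a unique solution with $\psi\in C(\R;L^2)\cap L^\infty(\R;H^1)$ and $\varphi\in C^1(\R;L^2)$. It conserves $\|\psi_t\|_2$ and $\G_w$. If $\alpha$, $\alpha^{-1}$, $\|w\|$ and the energy are at most $B$, then
\begin{equation}\label{eq:apriori}
\|\psi_t\|_{H^1}+\|\varphi_t\|_2+\|\partial_t\varphi_t\|_2\le C_B,\qquad \|\psi_t-\psi_s\|_2\le C_B|t-s|^{1/2}.
\end{equation}
If $\|w'-w\|\le1$, the solution for $w'$ with the same data satisfies $\|\psi'_t-\psi_t\|_2\le C_{B,T}\|w'-w\|$ for $|t|\le T$.
\end{lem}

The following facts about $w=0$ are not needed for the main theorem, but enter its corollary and Section \ref{sec:further}. By \cite{Lieb}, $\G_0$ attains its minimum $e_{\rm P}$ at a pair $(\psi_{\rm P},\varphi_{\rm P})$, unique up to translations and a phase. Here $\varphi_{\rm P}=-|\nabla|^{-1}\psi_{\rm P}^2$, and $\psi_{\rm P}>0$ is radial, smooth and exponentially decaying. It is the ground state of $h_{\varphi_{\rm P}}$, with eigenvalue $\mu_{\rm P}<0$. By \cite{Lenzmann}, the kernel of
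\begin{equation}\label{eq:Lplus}
L_+=h_{\varphi_{\rm P}}-\mu_{\rm P}-4\psi_{\rm P}(-\Delta)^{-1}\psi_{\rm P}
\end{equation}
is spanned by the $\partial_j\psi_{\rm P}$. Let $\E(\psi)=\inf_\varphi\G_0(\psi,\varphi)$ and $\F_w(\varphi)=\inf_\psi\G_w(\psi,\varphi)$. By \cite[Lemmas 2.6 and 2.7]{FRSgap}, there is $c>0$ with
\begin{equation}\label{eq:coercive}
\begin{aligned}
\E(\psi)-e_{\rm P}&\ge c\inf_{y,\theta}\|\psi-e^{i\theta}\psi_{\rm P}(\cdot-y)\|_{H^1}^2,\\
\F_0(\varphi)-e_{\rm P}&\ge c\inf_z\|\varphi-\varphi_{\rm P}(\cdot-z)\|_2^2 .
\end{aligned}
\end{equation}
When the last infimum is small enough, it is attained at a single point $z_\varphi$, which is a differentiable function of $\varphi$ \cite[Lemma 2.1]{FRS}.

\subsection{The range of a solution}
A solution of large energy may consist of several polarons and of radiation, so it has no single position. We therefore count the cells $Q_z=z+[0,1)^3$ in which the electron is at some time concentrated. For $\delta>0$, the \emph{range} of a solution is
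\begin{equation}
N_\delta(T)=\#\big\{z\in\Z^3:\ \|\psi_t\|_{L^2(Q_z)}\ge\delta\ \text{for some }t\in[0,T]\big\}.
\end{equation}
For a traveling wave of non-zero velocity and small $\delta$, it grows linearly in $T$.

For $m\in\mathbb N$, let $N_{w,m}(T)$ be the largest value of $N_{1/m}(T)$ among all $\alpha\in[1/m,m]$ and all solutions of energy at most $m$. This number is finite. Indeed, at any given time at most $4m^2$ cells satisfy $\|\psi_t\|_{L^2(Q_z)}\ge1/(2m)$, and by \eqref{eq:apriori} it suffices to inspect a fixed finite set of times. Since the energy is conserved, $N_{w,m}$ is subadditive in $T$, and therefore
\begin{equation}\label{eq:fekete}
s_m(w):=\lim_{T\to\infty}\frac{N_{w,m}(T)}T=\inf_{T>0}\frac{N_{w,m}(T)}T .
\end{equation}
We call $w$ \emph{stopping} if $s_m(w)=0$ for all $m$. Thus, for a stopping correction,
\begin{equation}
N_\delta(T)=o(T)\quad\text{for all $\delta>0$, all $\alpha>0$ and all solutions,}
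\end{equation}
uniformly among solutions of bounded energy.

\subsection{Friction for generic vertices}
Our main result is the following.

\begin{theo}\label{thm:main}
The stopping corrections form a dense $G_\delta$ subset of $\W$. Moreover, there is $w^*\in\W$, depending only on $x_1$, such that $\eta w^*$ is stopping for every real $\eta\ne0$.
\end{theo}

In terms of trajectories, the theorem reads as follows. Part (b) concerns the position and velocity introduced in \cite{FRS}.

\begin{cor}\label{cor:velocity}
Let $w$ be stopping, let $\alpha>0$, and let $(\psi_t,\varphi_t)$ solve \eqref{eq:LP}.
\begin{itemize}
\item[(a)] If $X:[0,\infty)\to\R^3$ is continuous and $\inf_{t\ge0}\int_{|x-X(t)|\le R}|\psi_t|^2>0$ for some $R$, then
\begin{equation}\label{eq:zero}
\lim_{T\to\infty}\ \sup_{t\ge0}\frac{|X(t+T)-X(t)|}T=0 .
\end{equation}
\item[(b)] There is a universal $\delta_0>0$ such that, if $\|w\|\le\delta_0$ and $\G_w(\psi_0,\varphi_0)\le e_{\rm P}+\delta_0$, then $X_{\rm ph}(t)=z_{\varphi_t}$ is defined for all $t$ and satisfies \eqref{eq:zero}. In particular, $V_{\rm ph}=\dot X_{\rm ph}$ obeys
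\[
\lim_{T\to\infty}\frac1T\int_0^TV_{\rm ph}(t)\,dt=0 .
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) For $m$ large, each ball $\{|x-X(t)|\le R\}$ meets a cell with $\|\psi_t\|_{L^2(Q_z)}\ge1/m$. The connected set $X([t,t+T])$ is then covered by $N_{w,m}(T)$ balls of radius $R+2$, so
\begin{equation}\label{eq:diam}
|X(t+T)-X(t)|\le2(R+2)N_{w,m}(T).
\end{equation}

(b) Since $|\G_w-\G_0|\le2\|w\|\|\varphi\|_2$, we have $\G_0(\psi_t,\varphi_t)\le e_{\rm P}+C\delta_0$ for all $t$. Moreover,
\[
\G_0(\psi,\varphi)=\E(\psi)+\big\|\varphi+|\nabla|^{-1}|\psi|^2\big\|_2^2 .
\]
By \eqref{eq:coercive} and \eqref{eq:basic}, $(\psi_t,\varphi_t)$ is therefore within $C\delta_0^{1/2}$ of a Pekar minimizer, centered at some point $y(t)$. For small $\delta_0$, it follows that $z_{\varphi_t}$ is defined and $|z_{\varphi_t}-y(t)|\le1$. Hence (a) applies.
\end{proof}

\begin{rem}[Exceptional vertices]\label{rem:TW}
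For stopping $w$, there are no traveling waves of non-zero velocity, and no oscillating polarons of non-zero mean velocity either. This is not true for all small $w$. In Section \ref{sec:TW} we construct corrections of arbitrarily small norm that admit traveling waves. The case $w=0$ therefore cannot be settled by an argument that is stable under small perturbations in $\W$.
\end{rem}

\begin{rem}[Smooth vertices]\label{rem:smooth}
The correction $w^*$ takes values in the Schwartz functions, but it is irregular as a function of $x$. The proof shows, however, that for each $m$ the set $\{w:s_m(w)<1/m\}$ contains an \emph{open} dense subset of $\W$. It thus contains arbitrarily small trigonometric polynomials, and for these \eqref{eq:diam} bounds the mean speed by $2(R+2)/m$. In the strong-coupling limit, the mean velocity vanishes exactly for generic $C^\infty$ corrections; see Section \ref{sec:strong}.
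\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\rho_t=|\psi_t|^2$ and $q_t=\Re\varphi_t$.

\medskip
\textbf{Step 1: The stopping corrections form a $G_\delta$ set.}
Let $\Op_m$ be the interior of $\{w:s_m(w)<1/m\}$. Since $s_m$ is non-decreasing in $m$, every element of $\bigcap_m\Op_m$ is stopping.

Conversely, let $w$ be stopping and choose $T$ with $N_{w,2m}(T)<T/m$. Let $w'$ be close enough to $w$. Then all data with $\G_{w'}\le m$ satisfy $\G_w\le2m$. By Lemma \ref{lem:wp}, the two wave functions with such data differ by at most $1/(2m)$ in $L^2$ on $[0,T]$. Hence $N_{w',m}(T)\le N_{w,2m}(T)$, and \eqref{eq:fekete} gives $s_m(w')<1/m$. Thus $w\in\Op_m$.

The set of stopping corrections therefore equals $\bigcap_m\Op_m$. It remains to construct $w^*$ and to prove density.

\medskip
\textbf{Step 2: Reduction to solutions without a wake.}
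We call a distributional solution $(\psi,\varphi)\in L^\infty(\R;H^1\times L^2)\cap C(\R;L^2\times L^2)$ of \eqref{eq:LP} \emph{wakeless} if $\psi\not\equiv0$ and
\begin{equation}\label{eq:wakeless}
\int_\R\int_{\R^3}\langle x\rangle^{-4}\big(|\psi_t|^2+|\nabla\psi_t|^2+|\varphi_t|^2\big)\,dx\,dt<\infty .
\end{equation}
Here $\psi_t$ need not be normalized.

\begin{lem}\label{lem:compact}
If $w\in\W$ is not stopping, then there is a wakeless solution for some $\alpha>0$.
\end{lem}

\begin{proof}
Let $s=s_m(w)>0$. By \eqref{eq:fekete}, for each $n$ there are $\alpha_n\in[1/m,m]$ and a solution $(\psi^n,\varphi^n)$ of energy at most $m$ with $N_{1/m}(n)\ge sn$. Put
\[
I_n(z)=\int_{-n}^{2n}\int\langle x-z\rangle^{-4}\big(|\psi^n_t|^2+|\nabla\psi^n_t|^2+|\varphi^n_t|^2\big)\,dx\,dt .
\]
By \eqref{eq:apriori}, $\sum_{z\in\Z^3}I_n(z)\le Cn$. One of the cells counted by $N_{1/m}(n)$ therefore has $I_n(z)\le C/s$. We translate by this lattice vector, and in time. Afterwards $\|\psi^n_0\|_{L^2(Q_0)}\ge1/m$, and the integral in \eqref{eq:wakeless}, restricted to $|t|\le n$, is at most $C/s$.

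By \eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, along a subsequence $\alpha_n\to\alpha$ and $(\psi^n_t,\varphi^n_t)\rightharpoonup(\psi_t,\varphi_t)$ in $H^1\times L^2$ for every $t$. The limit is continuous in $L^2\times L^2$. Since $\psi^n_t\to\psi_t$ in $L^2_{\rm loc}$, we have $\psi_0\ne0$. Lower semicontinuity and Fatou's lemma give \eqref{eq:wakeless}.

It remains to pass to the limit in the equations. In the first one, it suffices to note that $V_{\varphi^n_t}\rightharpoonup V_{\varphi_t}$ in $L^2_{\rm loc}$. For the second one, let $g\in L^2$ be real. Then
\[
\langle g,\sigma_{\psi^n_t}\rangle=\int\big(|\nabla|^{-1}g(x)+\langle g,w_x\rangle\big)|\psi^n_t(x)|^2\,dx .
\]
Here $|\nabla|^{-1}g\in L^6$. The function $x\mapsto\langle g,w_x\rangle$ is continuous, and it vanishes at infinity because $w(\T^3)$ is compact in $L^2$. The densities $|\psi^n_t|^2$ are bounded in $L^1\cap L^3$ and converge in $L^1_{\rm loc}$. Hence $\sigma_{\psi^n_t}\rightharpoonup\sigma_{\psi_t}$.
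\end{proof}

\textbf{Step 3: Null weights and the Volterra argument.}
Fix real functions $g_1,g_2,\dots$ with Fourier transforms in $C_c^\infty(\R^3\setminus\{0\})$, whose span is dense in $L^2(\R^3;\R)$. Multiplying them by small constants, we may assume that $(g_j)$ and $(|\nabla|g_j)$ are bounded sequences in the Schwartz space. From now on we consider corrections
\begin{equation}\label{eq:series}
w(x)=\sum_ju_j(x)g_j,\qquad u_j\in C(\T^3;\R),\qquad\sum_j\|u_j\|_\infty<\infty .
\end{equation}
Let $\W_0$ consist of the finite sums of this form in which the $u_j$ are trigonometric polynomials. By Fej\'er's theorem, $\W_0$ is dense in $\W$. For $w$ as in \eqref{eq:series},
\begin{equation}\label{eq:A}
|\nabla|\sigma_{\psi_t}=(1+A)\rho_t,\qquad A\rho:=\sum_j(|\nabla|g_j)*(u_j\rho).
\end{equation}
Since $\langle y-x\rangle^{-4}\le4\langle y\rangle^4\langle x\rangle^{-4}$, the operator $A$ maps $L^1(\langle x\rangle^{-4}dx)$ continuously into $C^\infty(\R^3)$.

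Suppose that $(\psi,\varphi)$ is wakeless. By a \emph{weight} we mean a bounded Lipschitz function $\kappa:\R\to\R$. By \eqref{eq:wakeless},
\[
\rho[\kappa]:=\int_\R\kappa(t)\rho_t\,dt\ \in L^1(\langle x\rangle^{-4}dx).
\]
We call $\kappa$ \emph{null} if $(1+A)\rho[\kappa]=0$. In this case $\rho[\kappa]=-A\rho[\kappa]$ is smooth.

For compactly supported $g\in L^2$, the function $t\mapsto\langle g,\varphi_t\rangle$ is square integrable and Lipschitz. Hence $\varphi_t\rightharpoonup0$ as $t\to\pm\infty$. The field equation and \eqref{eq:A} give
\[
\partial_t\big(e^{i\omega t}|\nabla|\varphi_t\big)=-i\omega e^{i\omega t}(1+A)\rho_t
\]
in the sense of distributions. Integrating over $\R$, we find that
\begin{equation}\label{eq:cossin}
\cos\omega t\ \text{ and }\ \sin\omega t\ \text{ are null.}
\end{equation}
Integrating over $(-\infty,t)$, multiplying by $e^{-i\omega t}$ and taking the real part, we find
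\begin{equation}\label{eq:retarded}
|\nabla|q_t=-\omega(1+A)\rho[\kappa_t],\qquad\kappa_t(s):=\mathbf 1_{\{s<t\}}\sin\omega(t-s).
\end{equation}
For real $g\in L^2$, the function $t\mapsto\langle g,q_t\rangle$ is a weight, which we denote by $\langle g,q\rangle$.

\begin{lem}\label{lem:volterra}
Let $w$ be as in \eqref{eq:series}. No wakeless solution has the property
\begin{equation}\label{eq:module}
\rho\big[\kappa\langle g,q\rangle\big]=0\quad\text{for all null weights $\kappa$ and all real $g\in L^2$.}
\end{equation}
\end{lem}

\begin{proof}
Assume \eqref{eq:module}. The function $r(t)=\int\langle x\rangle^{-4}\rho_t\,dx$ is non-negative, continuous and integrable, and the open set $J=\{r>0\}$ is not empty. Let $\A$ be the closed subalgebra of $C_0(\R;\R)$ generated by the functions $\langle g,q\rangle$. By the Stone--Weierstrass theorem, $F\in C_0(\R;\R)$ belongs to $\A$ if and only if
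\begin{equation}\label{eq:SW}
F(t)=F(t')\ \text{ whenever }q_t=q_{t'},\qquad F(t)=0\ \text{ whenever }q_t=0 .
\end{equation}
If $\kappa$ is null, then so is $\kappa\langle g,q\rangle$, by \eqref{eq:module}. We can thus iterate \eqref{eq:module}, and obtain
\begin{equation}\label{eq:orth}
\int\kappa Fr\,dt=0\quad\text{for all null $\kappa$ and all }F\in\A .
\end{equation}

For $F\in\A$, define
\begin{equation}\label{eq:S}
(SF)(t)=\int_{-\infty}^t\sin\omega(t-s)F(s)r(s)\,ds=\int_t^\infty\sin\omega(s-t)F(s)r(s)\,ds .
\end{equation}
The two integrals agree by \eqref{eq:cossin} and \eqref{eq:orth}. In particular, $SF\in C_0(\R;\R)$. If $q_t=q_{t'}$, then $\kappa_t-\kappa_{t'}$ is null by \eqref{eq:retarded}, and \eqref{eq:orth} gives $SF(t)=SF(t')$. Likewise $SF(t)=0$ if $q_t=0$. By \eqref{eq:SW}, $S$ maps $\A$ into itself.

The two integral operators in \eqref{eq:S} are adjoint to each other in $L^2(r\,dt)$. Hence $S$ is symmetric on $\A$. Denoting the norm of $L^2(r\,dt)$ by $\|\cdot\|_r$, we get
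\[
\|S^nF\|_r^2\le\|S^{n-1}F\|_r\|S^{n+1}F\|_r .
\]
If $\|SF\|_r>0$, this implies $\|S^nF\|_r\ge c^n\|F\|_r$ with $c=\|SF\|_r/\|F\|_r$. Iterating the first formula in \eqref{eq:S}, on the other hand, gives
\[
\|S^nF\|_\infty\le\|F\|_\infty\frac{\|r\|_1^n}{n!}.
\]
These bounds are incompatible. Thus $SF=0$ on $J$.

Since $(SF)''+\omega^2SF=\omega Fr$, every $F\in\A$ vanishes on $J$. That is, $q_t=0$ for $t\in J$. The field equation gives $\partial_tq_t=\omega\Im\varphi_t$, so $\varphi_t=0$ on $J$, and then $\sigma_{\psi_t}=0$ on $J$. As each $|\nabla|g_j$ has integral zero, \eqref{eq:A} yields $\|\psi_t\|_2^2=\int(1+A)\rho_t=0$ for $t\in J$. This contradicts $r(t)>0$.
\end{proof}

\textbf{Step 4: High frequencies of the density.}
To verify \eqref{eq:module}, we use the Schr\"odinger equation. Roughly speaking, it forces the high frequencies of $\Delta\rho_t$ to agree with those of $2V_{\varphi_t}\rho_t$, after integration in time. For $F\in L^1(\R^3)$, write
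\[
c_K(F)=\int e^{-iKx_1}F(x)\,dx .
\]

\begin{lem}\label{lem:high}
Let $w$ be as in \eqref{eq:series}, let $\kappa$ be a null weight of a wakeless solution, and let $\chi\in C_c^\infty(\R^3;\R)$. Then
\begin{equation}\label{eq:Z}
Z:=\chi^2\int\kappa(t)W_{\varphi_t}\rho_t\,dt\qquad\text{satisfies}\qquad\sum_{l\ge1}|c_{2\pi2^l}(Z)|<\infty .
\end{equation}
\end{lem}

\begin{proof}
The function $\Psi=\chi\psi$ solves $i\partial_t\Psi=-\Delta\Psi+G$, where
\[
G=V_\varphi\Psi+2\nabla\chi\cdot\nabla\psi+(\Delta\chi)\psi .
\]
By \eqref{eq:wakeless} and \eqref{eq:basic}, $\Psi\in L^2(\R;H^1)$ and $G\in L^2(\R;L^2)$. Let $K$ run through the numbers $2\pi2^l$, and let $e=(1,0,0)$. With the unitary Fourier transform in $x$,
\begin{equation}\label{eq:cK}
K^2c_K(\chi^2\rho[\kappa])=K^2\iint\kappa(t)a(t,p)\,dp\,dt,\qquad a=\hat\Psi(p+Ke)\overline{\hat\Psi(p)} .
\end{equation}
We split the $p$-integral into three regions.

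The region where both $|p|>K/4$ and $|p+Ke|>K/4$ contributes at most
\[
\|\kappa\|_\infty K^2\iint_{|p|>K/4}|\hat\Psi|^2\,dp\,dt .
\]
The sum of this quantity over $K$ is bounded by $C\|\nabla\Psi\|_{L^2L^2}^2$.

In the region $|p|\le K/4$, the quantity $D=|p+Ke|^2-|p|^2$ satisfies $D\ge K^2/2$ and $|K^2/D-1|\le4|p|/K$. The equation for $\Psi$ gives
\[
K^2a=\frac{K^2}D\Big(i\partial_ta+\hat\Psi(p+Ke)\overline{\hat G(p)}-\hat G(p+Ke)\overline{\hat\Psi(p)}\Big).
\]
In particular, $a$ and $\partial_ta$ are integrable over $\R\times\{|p|\le K/4\}$, so the time derivative can be moved onto $\kappa$ without boundary terms. On this set, the $L^2$-norm of $\hat\Psi(p+Ke)$ is $O(K^{-1})$. The first two terms therefore contribute $O(K^{-1})$ to \eqref{eq:cK}. In the third term we replace $K^2/D$ by $1$, and then drop the restriction on $p$. Each of these operations causes an error of at most $CK^{-1}\|G\|_{L^2L^2}\|\nabla\Psi\|_{L^2L^2}$. This region thus contributes
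\[
-\int\kappa\,c_K(G\overline\Psi)\,dt+O(K^{-1}).
\]

The region $|p+Ke|\le K/4$ is reduced to the previous one by complex conjugation and $e\to-e$. It contributes $-\int\kappa\,c_K(\overline G\Psi)\,dt+O(K^{-1})$.

Altogether, $K^2c_K(\chi^2\rho[\kappa])+2c_K(Y)$ is absolutely summable over $K$, where
\[
Y=\int\kappa\Re(G\overline\Psi)\,dt=Z+\int\kappa\,U_{\varphi_t}|\Psi_t|^2\,dt+\chi\nabla\chi\cdot\nabla\rho[\kappa]+\chi(\Delta\chi)\rho[\kappa].
\]
As $\kappa$ is null, $\chi^2\rho[\kappa]$ and the last two terms of $Y$ lie in $C_c^\infty$. The second term lies in $W^{1,1}$, because
\[
\big\|\nabla(U|\Psi|^2)\big\|_1\le\|\nabla U\|_2\|\Psi\|_4^2+2\|U\|_6\|\Psi\|_3\|\nabla\Psi\|_2\le C\|\Psi\|_{H^1}^2 .
\]
Its coefficients $c_K$ are hence $O(K^{-1})$, and \eqref{eq:Z} follows.
\end{proof}

\textbf{Step 5: Construction of $w^*$.}
We now choose the correction so that \eqref{eq:Z} implies \eqref{eq:module}. Let
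\[
\Theta_L(s)=\sum_{l=1}^L\cos(2\pi2^ls).
\]
The $L^1$- and $L^2$-norms of lacunary sums are comparable \cite[Ch.~V, \S8]{Zygmund}, so $\int_0^1|\Theta_L|\ge c\sqrt L$. Starting from $L_0=1$, we can therefore choose inductively integers $L_n>L_{n-1}$, smooth real $1$-periodic functions $f_n$, and powers of two $\Lambda_n$, such that
\begin{equation}\label{eq:choice}
\|f_n\|_\infty\le\frac{2^{-n}}{L_{n-1}},\qquad\int_0^1f_n\Theta_{L_n}\ge n,\qquad\Lambda_n\ge L_n\Big(1+\sum_{k<n}\Lambda_k\|f_k'\|_\infty\Big).
\end{equation}
Let $n\mapsto j(n)$ take every value in $\mathbb N$ infinitely often, and set
\begin{equation}
w^*(x)=\sum_{n\ge1}f_n(\Lambda_nx_1)\,g_{j(n)} .
\end{equation}
We claim that $w=w^0+\eta w^*$ is stopping for all $w^0=\sum_ju_j^0g_j\in\W_0$ and all $\eta\ne0$. These corrections are dense in $\W$, so the claim completes the proof.

Note that $w$ is of the form \eqref{eq:series}. By Lemmas \ref{lem:compact} and \ref{lem:volterra}, it suffices to show that any wakeless solution satisfies \eqref{eq:module}. Let $\kappa$ be null and $\chi\in C_c^\infty(\R^3;\R)$. Put
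\begin{equation}\label{eq:M}
M_j(x)=\chi(x)^2\int\kappa(t)\,\langle g_j(\cdot-x),q_t\rangle\,\rho_t(x)\,dt .
\end{equation}
The functions $\langle g_j(\cdot-x),q_t\rangle$ and each of their $x$-derivatives are bounded uniformly in $j$, $t$ and $x$. By \eqref{eq:wakeless}, the $M_j$ are thus bounded in $W^{1,1}$. The function $Z$ of Lemma \ref{lem:high} is given by
\begin{equation}\label{eq:Zsum}
\tfrac12Z=\sum_ju_j^0M_j+\eta\sum_kf_k(\Lambda_kx_1)M_{j(k)} .
\end{equation}

We integrate \eqref{eq:Zsum} against $\Theta_{L_n}(\Lambda_nx_1)$. Since $\Lambda_n$ is a power of two, the left side is bounded in $n$, by \eqref{eq:Z}. On the right side we use that, for a bounded $1$-periodic function $\theta$ with mean $\bar\theta$, integration by parts gives
\begin{equation}\label{eq:osc}
\Big|\int\big(\theta(\Lambda x_1)-\bar\theta\big)F(x)\,dx\Big|\le\frac2\Lambda\|\theta\|_\infty\|\partial_1F\|_1 .
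\end{equation}
There are three kinds of terms.
\begin{itemize}
\item The first sum, together with the terms $k<n$, has $W^{1,1}$-norm at most $C\Lambda_n/L_n$. Since $\Theta_{L_n}$ has mean zero and is bounded by $L_n$, these terms contribute $O(1)$ by \eqref{eq:osc}.
\item The terms $k>n$ contribute at most $CL_n\sum_{k>n}2^{-k}/L_{k-1}\le C$.
\item The term $k=n$ contributes $\eta\big(\int_0^1f_n\Theta_{L_n}\big)\int M_{j(n)}+O(L_n/\Lambda_n)$, again by \eqref{eq:osc}.
\end{itemize}
By \eqref{eq:choice}, $n\,|\int M_{j(n)}|$ is therefore bounded. Since every $j$ occurs infinitely often, $\int M_j=0$ for all $j$.

As $\chi$ was arbitrary, the time integral in \eqref{eq:M} vanishes for all $j$ and almost all $x$. In other words, for almost every $x$ the vector
\[
\int\kappa(t)\rho_t(x)\,q_t\,dt\ \in L^2(\R^3;\R)
\]
is orthogonal to all $g_j(\cdot-x)$. These functions span a dense subspace, so the vector is zero. Pairing it with $g$ gives \eqref{eq:module}. \hfill\qed

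\section{Further Considerations}\label{sec:further}

Here we prove the statements announced in Remarks \ref{rem:TW} and \ref{rem:smooth}.

\subsection{Vertices that admit traveling waves}\label{sec:TW}
A polaron of velocity $(v,0,0)$ is resonant with the phonons on the plane $\alpha^2vk_1=1$. Decoupling a thin neighborhood of this plane costs little in the norm of $\W$.

\begin{prop}\label{prop:TW}
Fix $\alpha>0$. For all small $v>0$ there is an $x$-independent $w\in\W$ with $\|w\|=O(v^{1/4})$ for which \eqref{eq:LP} has a traveling wave of velocity $(v,0,0)$. Its initial data converge to $(\psi_{\rm P},\varphi_{\rm P})$ in $H^1\times L^2$ as $v\to0$.
\end{prop}

\begin{proof}
Put $\ell=\alpha^2v$, $d(k)=1-\ell^2k_1^2$ and
\[
\Gamma=\big\{k\in\R^3:\ |k|\ge(2\ell)^{-1},\ |d(k)|<\ell^{1/2}/|k|\big\}.
\]
Let $w$ be the real, even convolution kernel of the Fourier multiplier $-\mathbf 1_\Gamma/|k|$. On $\Gamma$ we have $\big||k_1|-\ell^{-1}\big|\le\ell^{-1/2}/|k|$, and hence
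\[
\|w\|^2\le C\ell^{-1/2}\int_{\R^2}\big(\ell^{-2}+|k_\perp|^2\big)^{-3/2}dk_\perp\le C\ell^{1/2}.
\]
With $e=(1,0,0)$, we look for a solution
\[
\psi_t(x)=e^{i(vx_1/2-v^2t/4-\mu t)}u(x-vte),\qquad\varphi_t(x)=\varphi_0(x-vte),
\]
where $u\in H^2$ is real and even. The field equation holds if $\varphi_0$ is obtained from $-u^2$ by the multiplier $\mathbf 1_{\Gamma^c}|k|^{-1}(1-\ell k_1)^{-1}$. The potential $V_{\varphi_0}$ is then obtained from $-2u^2$ by the multiplier $\mathbf 1_{\Gamma^c}|k|^{-2}d^{-1}$. Considering separately $\Gamma$, the set $\{|d|\ge1/2\}$ and the remaining set, on which $|d|\ge\ell^{1/2}/|k|$, we find
\begin{equation}\label{eq:mult}
\Big|\frac{\mathbf 1_{\Gamma^c}}{|k|(1-\ell k_1)}-\frac1{|k|}\Big|\le C\ell^{1/2}\langle k\rangle,\qquad
\Big|\frac{\mathbf 1_{\Gamma^c}}{|k|^2d}-\frac1{|k|^2}\Big|\le C\ell^{1/2}.
\end{equation}
The electron equation therefore takes the form
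\begin{equation}\label{eq:profile}
\big(-\Delta-2(-\Delta)^{-1}u^2-2B_\ell(u^2)-\mu\big)u=0,\qquad\|u\|_2=1,
\end{equation}
where $B_\ell$ acts on the real, even functions in $L^2$ and has norm $O(\ell^{1/2})$.

With $B_\ell$ replaced by $0$, \eqref{eq:profile} is solved by $(\psi_{\rm P},\mu_{\rm P})$. The linearization at this point is
\[
(\xi,\nu)\mapsto\big(L_+\xi-\nu\psi_{\rm P},\ \langle\psi_{\rm P},\xi\rangle\big),
\]
with $L_+$ from \eqref{eq:Lplus}. It is Fredholm of index zero from $H^2_{\rm even}\times\R$ to $L^2_{\rm even}\times\R$. By scaling, $\xi_0=2\psi_{\rm P}+x\cdot\nabla\psi_{\rm P}$ satisfies $L_+\xi_0=2\mu_{\rm P}\psi_{\rm P}$, and $\langle\psi_{\rm P},\xi_0\rangle=1/2$. Since $L_+$ is injective on even functions, the linearization is invertible. The implicit function theorem gives solutions of \eqref{eq:profile} for small $\ell$, with $u\to\psi_{\rm P}$ in $H^2$. By the first bound in \eqref{eq:mult}, $\varphi_0\in L^2$ and $\varphi_0\to\varphi_{\rm P}$.
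\end{proof}

\subsection{Smooth vertices in the strong-coupling limit}\label{sec:strong}
Measuring time in units of $\alpha^2$ and letting $\alpha\to\infty$ leads to the adiabatic system
\begin{equation}\label{eq:adiabatic}
i\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t},\qquad\psi_t\ \text{the positive normalized ground state of }h_{\varphi_t};
\end{equation}
see \cite{FRSgap} for the adiabatic approximation at $w=0$. Fix a small $\delta_1>0$, and suppose that $\|w\|<\delta_1$ and $\F_w(\varphi)<e_{\rm P}+\delta_1$. By \eqref{eq:coercive} and \eqref{eq:basic}, $h_\varphi$ is a small relatively bounded perturbation of a translate of the Pekar operator $-\Delta+U_{\varphi_{\rm P}}$. Its ground state, as an element of $H^1$, and its lowest eigenvalue are thus smooth functions of $(\varphi,w)$ with uniformly bounded first derivatives. Hence \eqref{eq:adiabatic} is an ordinary differential equation in $L^2$. It conserves $\F_w$, so its solutions in this energy range are global.

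For \eqref{eq:adiabatic} we define $s_m(w)$ as before, now using the solutions with $\F_w\le e_{\rm P}+(1-1/m)\delta_1$. We again call $w$ stopping if all $s_m(w)$ vanish.

\begin{prop}\label{prop:strong}
For \eqref{eq:adiabatic}, the stopping corrections form a dense $G_\delta$ subset of
\[
\big\{w\in C^\infty\big(\T^3;L^2(\R^3;\R)\big):\ \|w\|<\delta_1\big\}
\]
in the $C^\infty$ topology.
\end{prop}

\begin{proof}
Step 1 of Section \ref{sec:proof} applies unchanged. The stopping corrections are thus the intersection of sets $\Op_m$ that are open in $\W$. Step 2 applies as well, since the ground state energies are bounded and uniformly Lipschitz in $t$. The wakeless limit now satisfies the field equation with $\omega=1$, and $\psi_t$ is a real solution of
\begin{equation}\label{eq:elliptic}
\Delta\psi_t=(V_{\varphi_t}-\mu_t)\psi_t
\end{equation}
with $\mu_t$ bounded. Step 3 did not use the electron equation, and remains valid.

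Fix $k\ge1$ and $w^0\in\W_0$ with $\|w^0\|<\delta_1$. We claim that
\begin{equation}\label{eq:Ck}
w=w^0+\eta\sum_{n\ge1}2^{-n(k+1/2)}\cos(2\pi2^nx_1)\,g_{j(n)}
\end{equation}
is stopping for small $\eta\ne0$. Granting this, sufficiently long partial sums of \eqref{eq:Ck} lie in $\Op_m$. They are smooth and lie within $O(\eta)$ of $w^0$ in $C^k$. Since $k$ is arbitrary and $\W_0$ is dense in $C^\infty$, each $\Op_m$ is dense in the $C^\infty$ topology. The proposition then follows from Baire's theorem.

To prove the claim, we verify \eqref{eq:module} for a wakeless solution. We first show that for $2\le l\le k+2$ and every ball $B$ there are a ball $B'$ and a constant $C$ with
\begin{equation}\label{eq:reg}
\|\psi_t\|_{H^l(B)}\le C\|\psi_t\|_{H^1(B')}\quad\text{for all }t .
\end{equation}
For $l=2$ this follows from \eqref{eq:elliptic} and \eqref{eq:basic}. Suppose it holds for some $l\le k+1$. As $H^l$ is an algebra, \eqref{eq:wakeless} gives $\rho\in L^1(\R;H^l_{\rm loc})$. By \eqref{eq:retarded},
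\[
\Delta U_{\varphi_t}=2(1+A)\rho[\kappa_t],
\]
so $U_{\varphi_t}$ is bounded in $H^{l+2}_{\rm loc}$, uniformly in $t$. Moreover, $W_{\varphi_t}$ is bounded in $C^k$. The right side of \eqref{eq:elliptic} is thus controlled in $H^{l-1}_{\rm loc}$, and interior regularity gives \eqref{eq:reg} for $l+1$.

Let $\kappa$ be null, and define $Z$ and $M_j$ by \eqref{eq:Z} and \eqref{eq:M}. By \eqref{eq:elliptic},
\[
Z=\tfrac12\chi^2\Delta\rho[\kappa]-\chi^2\int\kappa\big(|\nabla\psi_t|^2+(U_{\varphi_t}-\mu_t)\rho_t\big)\,dt .
\]
The bounds just obtained show that $Z\in H^{k+1}$, and that the $M_j$ are bounded in $H^{k+1}$. All these functions are supported in $\operatorname{supp}\chi$, so their coefficients $c_K$ are $O(|K|^{-k-1})$, uniformly in $j$. On the other hand,
\[
Z=2\sum_ju_j^0M_j+2\eta\sum_n2^{-n(k+1/2)}\cos(2\pi2^nx_1)M_{j(n)} .
\]
Since $|2^n-2^{n'}|\ge2^{n-1}$ for $n'\ne n$, we obtain
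\[
c_{2\pi2^n}(Z)=\eta\,2^{-n(k+1/2)}\int M_{j(n)}+O\big(2^{-n(k+1)}\big).
\]
Hence $\int M_{j(n)}=O(2^{-n/2})$, and so $\int M_j=0$ for all $j$. As in Step 5, this gives \eqref{eq:module}. By Lemma \ref{lem:volterra}, there is no wakeless solution, which proves the claim.
\end{proof}

\section{Conclusions}
For a generic lattice-periodic vertex, phonons of a single frequency reduce the mean velocity of every polaron to zero, whatever the coupling and the initial energy. This confirms, for generic vertices, the picture proposed in \cite{FRS}. The argument gives no rate, and it concerns time averages of the velocity, so it does not exclude bounded oscillations. For the uncorrected Fr\"ohlich vertex, Lemma \ref{lem:compact} reduces the friction problem to the absence of wakeless solutions, which we have not been able to prove. By Proposition \ref{prop:TW}, a proof would have to use properties of that vertex which can be destroyed by an arbitrarily small change in $L^2$.

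\appendix
\section{Well-posedness}\label{app:wp}

For $w=0$, global well-posedness in the energy space is shown in \cite{FrankGang}. We include a short proof for general $w$.

\begin{proof}[Proof of Lemma \ref{lem:wp}]
Let the data have norm at most $b$ in $H^1\times L^2$. Let $\mathcal X$ be the set of $\psi\in C([-\tau,\tau];L^2)$ with $\sup_t\|\psi_t\|_{H^1}\le b'$. It is complete in the uniform $L^2$-metric. Given $\psi\in\mathcal X$, the field equation has a solution $\varphi\in C^1([-\tau,\tau];L^2)$, by \eqref{eq:basic}. For small $\tau$, we have $\|\varphi_t\|_2\le b+1$.

The map $t\mapsto h_{\varphi_t}$ is continuously differentiable with values in the bounded operators from $H^2$ to $L^2$. By Kato's theorem \cite[Theorem X.70]{RS}, it generates a unitary propagator that preserves $H^2$. Let $\tilde\psi_t$ be the evolution of $\psi_0$. Then
\begin{equation}\label{eq:energyid}
\frac d{dt}\langle\tilde\psi_t,h_{\varphi_t}\tilde\psi_t\rangle=\langle\tilde\psi_t,V_{\partial_t\varphi_t}\tilde\psi_t\rangle=2\Re\langle\sigma_{\tilde\psi_t},\partial_t\varphi_t\rangle ,
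\end{equation}
first for $\psi_0\in H^2$. The form of $h_{\varphi_t}+C_b$ is equivalent to the square of the $H^1$-norm, with constants independent of $b'$. Gr\"onwall's inequality thus bounds the propagator on $H^1$, and \eqref{eq:energyid} extends to $\psi_0\in H^1$ by density. It also shows that $\tilde\psi\in\mathcal X$, if we choose first $b'$ large and then $\tau$ small. By Duhamel's formula and \eqref{eq:basic}, the map $\psi\mapsto\tilde\psi$ is a contraction for small $\tau$. This gives local existence and uniqueness.

For the fixed point, \eqref{eq:energyid} and the field equation give
\[
\frac d{dt}\G_w=2\Re\langle\sigma_{\psi_t}+\varphi_t,\partial_t\varphi_t\rangle=0 .
\]
For normalized $\psi$ we have
\[
|\langle\psi,V_\varphi\psi\rangle|\le2\|\varphi\|_2\|\sigma_\psi\|_2\le C\|\varphi\|_2\big(\|\nabla\psi\|_2^{1/2}+\|w\|\big).
\]
The energy therefore controls the norm in $H^1\times L^2$, and the solution is global. The equations bound $\partial_t\varphi$ in $L^2$ and $\partial_t\psi$ in $H^{-1}$, so \eqref{eq:apriori} follows by interpolation. Finally, replacing $w$ by $w'$ changes $V_\varphi\psi$ and $\sigma_\psi$ by $O(\|w'-w\|)$ in $L^2$. Duhamel's formula, \eqref{eq:basic} and Gr\"onwall's inequality then give the last assertion.
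\end{proof}

\begin{thebibliography}{99}

\bibitem{Brooks} M.~Brooks, \emph{Proof of the Landau--Pekar formula for the effective mass of the polaron at strong coupling}, arXiv:2409.08835.

\bibitem{BdB} L.~Bruneau and S.~De Bi\`evre, \emph{A Hamiltonian model for linear friction in a homogeneous medium}, Comm. Math. Phys., 229 (2002), pp.~511--542.

\bibitem{FRSgap} D.~Feliciangeli, S.~Rademacher and R.~Seiringer, \emph{Persistence of the spectral gap for the Landau--Pekar equations}, Lett. Math. Phys., 111 (2021), 19.

\bibitem{FRS} D.~Feliciangeli, S.~Rademacher and R.~Seiringer, \emph{The effective mass problem for the Landau--Pekar equations}, J. Phys. A, 55 (2022), 015201.

\bibitem{FrankGang} R.~L.~Frank and Z.~Gang, \emph{Derivation of an effective evolution equation for a strongly coupled polaron}, Anal. PDE, 10 (2017), pp.~379--422.

\bibitem{FG} J.~Fr\"ohlich and Z.~Gang, \emph{Emission of Cherenkov radiation as a mechanism for Hamiltonian friction}, Adv. Math., 264 (2014), pp.~183--235.

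\bibitem{FGS} J.~Fr\"ohlich, Z.~Gang and A.~Soffer, \emph{Friction in a model of Hamiltonian dynamics}, Comm. Math. Phys., 315 (2012), pp.~401--444.

\bibitem{KM} C.~E.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math., 166 (2006), pp.~645--675.

\bibitem{KSK} A.~Komech, H.~Spohn and M.~Kunze, \emph{Long-time asymptotics for a classical particle interacting with a scalar wave field}, Comm. Partial Differential Equations, 22 (1997), pp.~307--335.

\bibitem{LP} L.~D.~Landau and S.~I.~Pekar, \emph{Effective mass of a polaron}, Zh. Eksp. Teor. Fiz., 18 (1948), pp.~419--423.

\bibitem{Lenzmann} E.~Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE, 2 (2009), pp.~1--27.

\bibitem{LMRSS} N.~Leopold, D.~Mitrouskas, S.~Rademacher, B.~Schlein and R.~Seiringer, \emph{Landau--Pekar equations and quantum fluctuations for the dynamics of a strongly coupled polaron}, Pure Appl. Anal., 3 (2021), pp.~653--676.

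\bibitem{Lieb} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math., 57 (1977), pp.~93--105.

\bibitem{MM} Y.~Martel and F.~Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl., 79 (2000), pp.~339--425.

\bibitem{Rad} S.~Rademacher, \emph{Traveling waves and effective mass for the regularized Landau--Pekar equations}, arXiv:2211.08198.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Schmidt} T.~Schmidt, \emph{The Fr\"ohlich polaron at large total momentum in $d=3$}, arXiv:2610.16081.

\bibitem{Sio} W.~H.~Sio, C.~Verdi, S.~Ponc\'e and F.~Giustino, \emph{Ab initio theory of polarons: Formalism and applications}, Phys. Rev. B, 99 (2019), 235139.

\bibitem{VG} C.~Verdi and F.~Giustino, \emph{Fr\"ohlich electron-phonon vertex from first principles}, Phys. Rev. Lett., 115 (2015), 176401.

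\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric Series}, vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
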